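\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\setenumerate{label={\normalfont(\roman*)}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\e}{\varepsilon}
\newcommand{\zero}{\mathtt{0}}
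\newcommand{\one}{\mathtt{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Non-ergodic morphic drives]{Morphic quantum drives that are \\ not Hilbert-space ergodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A binary sequence and a pair of gates in $\SU(d)$ define a quantum evolution, which is called completely Hilbert-space ergodic if the orbit of every state is equidistributed. Results on the Fibonacci and Thue--Morse sequences have supported the expectation that an aperiodic substitutive sequence has this property for almost all gates.

We show that this expectation is false in every dimension. For $d=2$, it fails on an open set of gates for the substitution $\zero\mapsto\mathtt{001}$, $\one\mapsto\mathtt{110}$. For each $d\geq 2$ and $\e>0$ we construct a primitive aperiodic substitution of constant length such that, for an open set of gates of measure greater than $1-\e$, the set of all evolution operators has box dimension at most $3+\e$, and at most $1+\e$ if $d=2$.
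\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Substitutive sequences are a standard model for forcing that is neither periodic nor random. Given a binary sequence $\ba=a_0a_1\dots$ and two \emph{gates} $V_\zero=A$, $V_\one=B$ in $\SU(d)$, the corresponding \emph{drive} is the sequence of evolution operators
\[
U(t)=V_{a_{t-1}}\cdots V_{a_1}V_{a_0}\qquad (t\geq 0).
\]
Following Pilatowsky-Cameo, Dag, Ho and Choi \cite{PDHC}, we call the drive \emph{completely Hilbert-space ergodic} if $U(t)\psi$ is equidistributed in $\CC\mathrm{P}^{d-1}$ for every state $\psi$. We call the pair $(A,B)$ \emph{universal} if it generates a dense subgroup. Haar-almost every pair is universal; see e.g.\ \cite{Lloyd}.

For the Fibonacci sequence and some of its generalisations, it was shown in \cite{PDHC} that for every $d$ and almost all gates, the limiting distribution of $U(t)$, assuming that it exists, is the Haar measure. The Thue--Morse sequence was proposed as a source of non-ergodic steady states by Nandy, Sen and Sen \cite{NSS}. However, Pilatowsky-Cameo, Choi and Ho \cite{PCH}, using a recurrence argument of Nazarov, proved that these states are transient: for $d=2$, the Thue--Morse drive is completely Hilbert-space ergodic for almost all gates.

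On the basis of the maximum entropy principle, the authors of \cite{PCH} state the expectation that generic aperiodically driven systems without explicit conserved quantities behave in the same way. They test it numerically on \emph{morphic drives}, that is, drives in which $\ba$ is a fixed point of a substitution. The examples whose ergodicity they leave in doubt contain arbitrarily long runs of one letter, which cannot happen for a primitive substitution. In the primitive case, their expectation amounts to a positive answer to the following question.

\begin{question}\label{q:main}
Let $\ba$ be an aperiodic fixed point of a primitive binary substitution. Is the drive completely Hilbert-space ergodic for almost all $(A,B)\in\SU(d)^2$?
\end{question}

To the best of our knowledge, no counterexample was previously known in any dimension. Our first result shows that a classical sequence provides one. The \emph{Mephisto waltz} records the parity of the number of digits $\mathtt 2$ in the ternary expansion of $n$. It is a fixed point of the substitution
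\begin{equation}\label{eq:mephisto}
\zero\mapsto\mathtt{001},\qquad \one\mapsto\mathtt{110}.
\end{equation}

\begin{alphatheorem}\label{thm:A}
Let $\ba$ be the Mephisto waltz, let $\e>0$ and let $3<4\cos^2\alpha<1+\sqrt5$. Then the pair
\[
A_*=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
B_*=\begin{pmatrix}e^{i\alpha}&0\\0&e^{-i\alpha}\end{pmatrix}
\]
has a neighbourhood in $\SU(2)^2$ on which every operator $U(t)$, $t\geq0$, lies within $\e$ of a diagonal or antidiagonal matrix.
\end{alphatheorem}

Thus a qubit that starts at a pole of the Bloch sphere stays close to the two poles forever, even though almost all pairs in this neighbourhood are universal.

One might hope that such behaviour requires a small dimension, or gates chosen near special ones. Our main result shows that it requires neither.

\begin{alphatheorem}\label{thm:B}
Let $d\geq2$ and $\e>0$. Let $\mu$ be the Haar measure on $\SU(d)^2$, or any other Borel probability measure for which almost all pairs are universal. Then there exist a primitive binary substitution of constant length with an aperiodic fixed point $\ba$, and an open set $\Omega\subseteq \SU(d)^2$ with $\mu(\Omega)>1-\e$, such that for all $(A,B)\in\Omega$ we have
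\[
\overline{\dim}_{\mathrm B}\,\{U(t): t\geq0\}\leq
\begin{cases}1+\e&\text{if } d=2,\\ 3+\e&\text{if } d\geq3.\end{cases}
\]
\end{alphatheorem}

Here $\overline{\dim}_{\mathrm B}$ is the upper box dimension. The same bound holds for the orbit of each state. Since $\CC\mathrm{P}^{d-1}$ has real dimension $2d-2$, for $\e<1$ the closure of every orbit has measure zero. Hence Question \ref{q:main} has a negative answer for every $d$, even for automatic sequences and even if one only asks for dense orbits. In the language of topological dynamics, the associated $\SU(d)$-extension of the substitution subshift is not minimal for any $(A,B)\in\Omega$.

Both proofs rest on the fact that the first-order effect of a perturbation of the gates obeys a finite linear recursion along the substitution. For the Mephisto waltz this recursion happens to contract (Section \ref{sec:Mephisto}). In general, we design a substitution for which it contracts strongly in comparison with the length of the substitution (Section \ref{sec:Correcting}). We then find words, without inverses, that send most pairs of gates into the region where the contraction takes place (Section \ref{sec:Basin}).

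Several ingredients have prototypes elsewhere. Trace maps of general substitutions go back to Allouche and Peyri\`ere \cite{AP}. Cancelling first-order errors by averaging over a group is the idea behind dynamically corrected gates \cite{KV}, universal refocusing \cite{SCHL} and the self-correcting sequences of Bouland and Giurgica-Tiron \cite{BG}; Lemma \ref{lem:inverse} is a version of it. The second half of Lemma \ref{lem:approx} is a linear analogue of the Solovay--Kitaev iteration \cite{DN}. Lemma \ref{lem:separate} uses iterated commutators, as does Thom's construction of almost laws \cite{Thom}.

\section{Background and definitions}\label{sec:Background}

\textit{\textbf{Convention:} The dimension $d$ is fixed, and constants may depend on it. Compact groups are realised as groups of orthogonal or unitary matrices, with the bi-invariant metric given by the operator norm.}

\subsection{Words and morphisms}
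For a finite alphabet $X$, let $X^*$ be the monoid of words over $X$. A \emph{morphism} $\varphi\colon X^*\to Y^*$ is a homomorphism that sends letters to non-empty words, and we put $\abs{\varphi}=\max_{x\in X}\abs{\varphi(x)}$. If $X=Y$ then $\varphi$ is a \emph{substitution}. It has \emph{constant length} if all words $\varphi(x)$ are equally long, and it is \emph{primitive} if for some $n$ each $\varphi^n(x)$ contains all letters. A sequence is \emph{aperiodic} if it is not eventually periodic.

Let $G$ be a compact Lie group. We give $G^X$ the maximum metric and write $g\cdot\rho$ for the coordinatewise conjugate of $\rho\in G^X$ by $g\in G$. We extend $\rho$ to words by $\rho(uv)=\rho(u)\rho(v)$. A morphism $\varphi\colon X^*\to Y^*$ induces the map
\[
\varphi^*\colon G^Y\to G^X,\qquad (\varphi^*\rho)(x)=\rho(\varphi(x)).
\]
This map is $\abs\varphi$-Lipschitz and commutes with conjugation, and $(\varphi\psi)^*=\psi^*\varphi^*$.

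We identify $G^{\{\zero,\one\}}$ with $G^2$. For $\omega=(A^{-1},B^{-1})$ we have
\begin{equation}\label{eq:order}
U(t)=\omega(a_0a_1\dots a_{t-1})^{-1}.
\end{equation}
Since inversion is an isometry, it is enough to study the values of $\omega$ on prefixes of $\ba$.

\subsection{Compact groups}
We use the following standard facts. A closed non-empty subsemigroup of a compact group is a subgroup. In particular, $\rho(X^*)$ is dense in the closed subgroup generated by the coordinates of $\rho$. Commutators satisfy
\begin{equation}\label{eq:comm}
\norm{[g,h]-1}\leq 2\norm{g-1}\norm{h-1}.
\end{equation}
The group $\PU(d)$ is connected and simple, and its continuous automorphisms are generated by the inner ones and complex conjugation.

\subsection{Prefixes}
The following lemma reduces our problem to the dynamics of $\sigma^*$.

\begin{lemma}\label{lem:prefix}
Let $\sigma$ be a binary substitution of constant length $L\geq2$ with a fixed point $\ba$. Let $H\subseteq G$ be a closed subgroup, $\omega\in G^2$ and $0<\theta<1$. Suppose that $\dist((\sigma^*)^n\omega,H^2)\leq C\theta^n$ for all $n\geq0$. Then the set $S=\{\omega(w): w\text{ is a prefix of }\ba\}$ lies within $LC/(1-\theta)$ of $H$, and
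\[
\overline{\dim}_{\mathrm B}\,S\leq\dim H+\frac{\log L}{\log(1/\theta)}.
\]
\end{lemma}
\begin{proof}
Fix $n\geq0$. Each prefix of $\ba$ has the form
\[
w=\sigma^N(p_N)\,\sigma^{N-1}(p_{N-1})\cdots\sigma^n(p_n)\,p,
\]
where $\abs{p_k}<L$ and $p$ is a proper prefix of $\sigma^n(\zero)$ or $\sigma^n(\one)$. Hence $\omega(w)$ lies within $LC\theta^n/(1-\theta)$ of the coset $H\omega(p)$. The case $n=0$ is the first claim. There are at most $2L^n$ choices of $p$, so $S$ is covered by $O(L^n\theta^{-n\dim H})$ balls of radius $O(\theta^n)$. This gives the second claim.
\end{proof}

\section{The Mephisto waltz}\label{sec:Mephisto}

In this section $G=\SU(2)$ and $\sigma$ is the substitution \eqref{eq:mephisto}. Given $\omega\in G^2$, put
\[
(F_0,R_0)=\omega,\qquad F_{n+1}=R_n^2F_n,\qquad R_{n+1}=-F_n^2R_n.
\]
By induction, $(F_n,R_n)$ equals $(\sigma^*)^n\omega$ up to the order and the signs of the two entries. Let
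\[
x_n=\tr F_n,\qquad y_n=\tr R_n,\qquad z_n=\tr F_nR_n.
\]
A matrix $F\in G$ with trace $x$ satisfies $F^2=xF-1$ and $F^3=(x^2-1)F-x$. Since $z_{n+1}=-\tr F_n^3R_n^3$, we obtain
\begin{equation}\label{eq:trace}
\begin{aligned}
x_{n+1}&=y_nz_n-x_n,\\
y_{n+1}&=y_n-x_nz_n,\\
z_{n+1}&=x_ny_n(x_n^2+y_n^2-4)-(x_n^2-1)(y_n^2-1)z_n.
\end{aligned}
\end{equation}
Every point $(0,y,0)$ is fixed. Part of this line is attracting.

\begin{lemma}\label{lem:arc}
Let $3<y_*^2<1+\sqrt5$. There exists $\theta\in(0,1)$ such that if $\delta$ is sufficiently small and $(x_0,y_0,z_0)$ is within $\delta$ of $(0,y_*,0)$, then
\[
\abs{x_n}+\abs{z_n}=O(\delta\theta^n),\qquad y_n=y_*+O(\delta)\qquad(n\geq0).
\]
\end{lemma}
\begin{proof}
Write $v_n=(x_n,z_n)^{\mathrm T}$. By \eqref{eq:trace},
\[
v_{n+1}=M(y_n)v_n+O(\abs{v_n}^2),\qquad
M(y)=\begin{pmatrix}-1&y\\ y(y^2-4)&y^2-1\end{pmatrix}.
\]
The matrix $M(y)$ has trace $T=y^2-2$ and determinant $D=1+3y^2-y^4$. Its eigenvalues lie in the open unit disc if and only if $D<1$ and $\abs T<1+D$. For $y=y_*$, the first inequality follows from $y_*^2>3$. The second reads $y_*^4-2y_*^2-4<0$ and follows from $y_*^2<1+\sqrt5$.

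Choose a norm on $\RR^2$ and $\theta<1$ such that $M(y_*)$ has operator norm less than $\theta$. As long as $(x_n,y_n,z_n)$ remains in a suitable neighbourhood of $(0,y_*,0)$, we have $\abs{v_{n+1}}\leq\theta\abs{v_n}$ and $y_{n+1}-y_n=O(\abs{v_n}^2)$. Summing the geometric series, we see by induction that for small $\delta$ the orbit never leaves this neighbourhood and satisfies the required bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $(A,B)$ be within $\delta$ of $(A_*,B_*)$ and put $\omega=(A^{-1},B^{-1})$. Since $\tr A_*=\tr A_*B_*=0$, Lemma \ref{lem:arc} applies with $y_*=2\cos\alpha$.

Identify $G$ with the unit quaternions, and write $R_n=\cos\alpha_n+e_n\sin\alpha_n$, where $e_n$ is an imaginary unit quaternion and $\sin\alpha_n>0$. Note that $\sin\alpha_n$ is bounded away from zero. We have
\[
R_{n+1}=R_n-x_nF_nR_n=R_n+O(\delta\theta^n),
\]
so $e_n$ converges to some $e$, and $e_n-e=O(\delta\theta^n)$.

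Let $H$ be the closed subgroup consisting of the unit quaternions that lie in the plane $\RR+\RR e$ or in its orthogonal complement. Then $R_n$ is within $O(\delta\theta^n)$ of $H$. The same holds for $F_n$, because its components along $1$ and $e_n$ are
\[
\frac{x_n}{2}\qquad\text{and}\qquad\frac{x_n\cos\alpha_n-z_n}{2\sin\alpha_n}.
\]
As $-1\in H$, Lemma \ref{lem:prefix} and \eqref{eq:order} show that all $U(t)$ lie within $O(\delta)$ of $H$. Finally, $e$ is within $O(\delta)$ of the axis of $B_*$, so $H$ lies within $O(\delta)$ of the group of diagonal and antidiagonal matrices.
\end{proof}

\section{Self-correcting substitutions}\label{sec:Correcting}

\subsection{Setup}
From now on $G=\PU(d)$. We view $G$, through the adjoint representation, as a group of orthogonal operators on $\fg=\mathfrak{su}(d)$. We fix subgroups $\Gamma\subseteq H\subseteq G$ and a number $\beta_0$ as follows.

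If $d=2$ then $G\cong\SO(3)$. We let $\Gamma=H$ be the rotation group of the icosahedron, and put $\beta_0=1$.

If $d\geq3$, we let $H\cong\SO(3)$ be the image in $G$ of the irreducible $d$-dimensional representation of $\SU(2)$, and put $\beta_0=0$. For $p\in\{5,13\}$, let $\Sigma_p\subseteq H$ be the set of $p+1$ rotations defined by the integer quaternions $n_0+n_1i+n_2j+n_3k$ with
\[
n_0^2+n_1^2+n_2^2+n_3^2=p,\qquad n_0>0\text{ odd},\qquad n_1,n_2,n_3\text{ even}.
\]
Let $\Gamma$ be the group generated by $\Sigma_5\cup\Sigma_{13}$; it consists of rational rotations. Each $\Sigma_p$ is closed under inversion. It contains rotations about all three coordinate axes through an angle with cosine $-3/5$ (for $p=5$) or $5/13$ (for $p=13$). These have infinite order, so each $\Sigma_p$ generates a dense subgroup of $H$. We use a well-known consequence of the factorisation theory of integer quaternions \cite{Mozes}:
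\begin{equation}\label{eq:square}
\begin{gathered}
\text{for each }(s,t)\in\Sigma_5\times\Sigma_{13}\text{ there is exactly one}\\
(t',s')\in\Sigma_{13}\times\Sigma_5\text{ with }st=t's',
\end{gathered}
\end{equation}
and likewise with $5$ and $13$ interchanged.

In both cases, $H$ fixes no non-zero vector of $\fg$. Part (ii) of the next lemma is a special case of known vanishing theorems for lattices in products; we include a short averaging proof in the spirit of Shalom \cite{Shalom}.

\begin{lemma}\label{lem:rigid}
The groups $\Gamma$ and $H$ have the following properties.
\begin{enumerate}
\item There exist $k\geq1$ and $\gamma_1,\dots,\gamma_k\in\Gamma$, not necessarily distinct, such that $\gamma_1+\dots+\gamma_k=0$ as operators on $\fg$.
\item Let $V$ be a finite-dimensional continuous orthogonal representation of $H$ without non-zero fixed vectors. If $c\colon\Gamma\to V$ satisfies $c(gh)=c(g)+g\,c(h)$, then there is $v\in V$ such that $c(g)=v-gv$ for all $g\in\Gamma$.
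\item Each continuous automorphism of $G$ agrees on $H$ with an inner automorphism of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (iii) holds because every representation of $\SU(2)$ is unitarily equivalent to its complex conjugate. For $d=2$, parts (i) and (ii) follow by averaging over $\Gamma$. Assume that $d\geq3$.

(i) The operator $\int_Hh\,dh=0$ lies in the relative interior of the convex hull of $H$, since the Haar measure has full support. The convex hull of $\Gamma$ is dense in that of $H$, and hence contains this relative interior. Thus $0$ is a convex combination of elements of $\Gamma$. Every real representation of $\SO(3)$ is a sum of spaces of homogeneous harmonic polynomials, so $\Gamma$ acts by rational matrices in a suitable basis of $\fg$. We may therefore take the coefficients of the combination to be rational, and clear the denominators.

(ii) Let $\Gamma$ act on $V$ by the affine maps $v\mapsto gv+c(g)$, and let $P_p$ be the average of these maps over $g\in\Sigma_p$. By strict convexity of the norm, a vector fixed by the linear part of $P_p$ is fixed by $\Sigma_p$, and so is zero. Hence $P_p$ has a unique fixed point. By \eqref{eq:square}, $P_5$ and $P_{13}$ commute, so their fixed points coincide. Moving the origin to this point, we may assume that $c$ has mean zero on both $\Sigma_5$ and $\Sigma_{13}$. We claim that then $c=0$.

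Fix $t\in\Sigma_{13}$. For $s\in\Sigma_5$, apply \eqref{eq:square} to $s^{-1}t$ to write $ts'=st_s$ with $s'\in\Sigma_5$ and $t_s\in\Sigma_{13}$. By uniqueness, $s\mapsto s'$ is a permutation of $\Sigma_5$. Averaging the identity $c(t)+t\,c(s')=c(s)+s\,c(t_s)$, we get
\[
c(t)=\frac16\sum_{s\in\Sigma_5}s\,c(t_s).
\]
Let $Z$ be the set of vectors of largest norm in $c(\Sigma_{13})$. If $c(t)\in Z$ then strict convexity gives $c(t_s)=s^{-1}c(t)$ for all $s\in\Sigma_5$. Thus the finite set $Z$ is invariant under $\Sigma_5$, and hence under $H$. Since $H$ is connected, it fixes each element of $Z$, so $Z=\{0\}$. The same argument with $5$ and $13$ interchanged shows that $c$ vanishes on $\Sigma_5$.
\end{proof}

Fix a finite generating set $X$ of $\Gamma$ that is closed under inversion. We treat $X$ as an alphabet and write $\bar x$ for the letter corresponding to the inverse of $x$. Let $\rho_0\in G^X$ be the inclusion map, let $\cO=G\cdot\rho_0$, and let $\cO_r$ be the open $r$-neighbourhood of $\cO$. The goal of this section is the following result.

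\begin{proposition}\label{prop:contract}
Let $\beta>\beta_0$. There exist a substitution $\tau$ on $X$ and constants $\lambda\in(0,1/2)$ and $r,C>0$ such that $\abs\tau\leq\lambda^{-\beta}$ and the following hold for all $m\geq1$.
\begin{enumerate}
\item If $\rho\in\cO_r$ then $\dist((\tau^*)^m\rho,\cO)\leq\lambda^mr$.
\item If $\rho'\in\cO_r$ and $\delta=\dist(\rho,\rho')<r$, then there is $g\in G$ with
\[
\norm{g-1}\leq C\delta,\qquad\dist\big((\tau^*)^m\rho,\ g\cdot(\tau^*)^m\rho'\big)\leq\lambda^m\delta.
\]
\end{enumerate}
\end{proposition}

\subsection{Recursive relations}
For $c\in\fg^X$ and $\rho\in G^X$, write $e^c\rho$ for the tuple $x\mapsto\exp(c(x))\rho(x)$. Let $W=\operatorname{Hom}_\RR(\fg^X,\fg)$, with the Hilbert--Schmidt norm and with $H$ acting by composition on the left. This representation is a sum of copies of $\fg$, so its subrepresentations and their quotients have no non-zero fixed vectors.

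For $w$ in the free group $F(X)$, define $D_w\in W$ by
\[
(e^c\rho_0)(w)=\exp\big(D_wc+O_w(\abs c^2)\big)\rho_0(w).
\]
Here $x$ and $\bar x$ are treated as unrelated generators of $F(X)$ whenever they are distinct. We have
\begin{equation}\label{eq:cocycle}
D_{uv}=D_u+\rho_0(u)D_v.
\end{equation}
In other words, $J(w)=(D_w,\rho_0(w))$ defines a homomorphism $F(X)\to W\rtimes H$. We first show that, as far as $J$ is concerned, inverses are not needed.

\begin{lemma}\label{lem:inverse}
There is a constant $C_0$ such that for each $w\in F(X)$ there exists $w'\in X^*$ with $J(w')=J(w)$ and $\abs{w'}\leq C_0\abs w$.
\end{lemma}
\begin{proof}
Take $\gamma_1,\dots,\gamma_k$ from Lemma \ref{lem:rigid}(i). Since $\rho_0(X^*)=\Gamma$, there is a word $u\in X^*$ which contains every letter, satisfies $\rho_0(u)=1$, and has factorisations $u=p_iq_i$ with $\rho_0(p_i)=\gamma_i^{-1}$. The cyclic shift $u_i=q_ip_i$ satisfies $\rho_0(u_i)=1$ and $D_{u_i}=\gamma_iD_u$. It follows that $J(u_1\cdots u_k)$ is the identity.

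For each $x\in X$, the word $u_1\cdots u_k$ has a cyclic shift of the form $xx'$ with $x'\in X^*$. Then $J(x')=J(x)^{-1}$, and we replace each $x^{-1}$ in $w$ by $x'$.
\end{proof}

\subsection{Efficient approximation}
Put
\[
\Lambda=\{D_w: w\in F(X),\ \rho_0(w)=1\},\qquad W_0=\operatorname{span}_\RR\Lambda.
\]
By \eqref{eq:cocycle}, $\Lambda$ is a $\Gamma$-invariant additive group, and hence $W_0$ is $H$-invariant. For $v\in\Lambda$, let $\ell(v)$ be the least length of $w\in F(X)$ with $J(w)=(v,1)$. Concatenation and conjugation give
\begin{equation}\label{eq:length}
\ell(v\pm v')\leq\ell(v)+\ell(v'),\qquad\ell(\gamma v)\leq\ell(v)+O_\gamma(1)\quad(\gamma\in\Gamma).
\end{equation}

\begin{lemma}\label{lem:approx}
Let $\beta>\beta_0$ and $v\in W_0$. For all sufficiently small $\eta>0$ there exists $v'\in\Lambda$ with $\abs{v-v'}\leq\eta$ and $\ell(v')\leq\eta^{-\beta}$.
\end{lemma}
\begin{proof}
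\textit{Case 1:} $d=2$. The twelve rotations in $\Gamma$ through the angle $2\pi/5$ form a conjugacy class, and each has trace $(1+\sqrt5)/2$. By Schur's lemma, their sum is the scalar $\xi=2+2\sqrt5$. Hence $\xi\Lambda\subseteq\Lambda$.

Write $v=\sum_it_iv_i$ with $v_i\in\Lambda$ and $t_i\in\RR$. The quadratic irrational $\xi$ has bounded partial quotients, so the points $q\xi$, $0\leq q\leq Q$, are $O(1/Q)$-dense modulo $1$. Thus there are integers $p_i,q_i=O(Q)$ with $t_i=p_i+q_i\xi+O(1/Q)$. The vector $v'=\sum_i(p_i+q_i\xi)v_i$ satisfies $\abs{v-v'}=O(1/Q)$ and $\ell(v')=O(Q)$, which is enough since $\beta>1$.

\textit{Case 2:} $d\geq3$. We first note that $\Lambda$ is dense in $W_0$. Indeed, its closure $\overline\Lambda$ is an $H$-invariant closed subgroup of $W_0$, whose identity component is a subspace $W_1$. The connected group $H$ acts trivially on the discrete group $\overline\Lambda/W_1$, which spans $W_0/W_1$. Hence $W_1=W_0$. Subtracting a fixed element of $\Lambda$, we may therefore assume that $v$ lies in the closed unit ball $\mathcal B$ of $W_0$.

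Let $Y_1,Y_2,Y_3$ be a basis of the Lie algebra of $H$. The map $W_0^3\to W_0$ given by $(v_i)\mapsto\sum_iY_iv_i$ is surjective, since any vector orthogonal to its image is fixed by $H$. For small $t>0$, choose $g_i\in\Gamma$ within $t^2$ of $\exp(tY_i)$, and put
\[
T(v_1,v_2,v_3)=\sum_{i=1}^3(g_i-1)v_i.
\]
As $t\to0$, the map $T/t$ converges to the above surjection. Hence there are $c_1,c_2>0$ such that $T(\mathcal B^3)\supseteq c_1t\mathcal B$ and $T(\mathcal B^3)\subseteq c_2t\mathcal B$ for all small $t$.

Choose a finite set $\Lambda_0\subseteq\Lambda$ such that each point of $\mathcal B$ is within $c_1t\leq1$ of $\Lambda_0$, and define
\[
\Lambda_{n+1}=\Lambda_0+T(\Lambda_n^3)\subseteq\Lambda.
\]
Since $\mathcal B\subseteq\Lambda_0+T(\mathcal B^3)$, induction shows that each point of $\mathcal B$ is within $(c_2t)^n$ of $\Lambda_n$. By \eqref{eq:length},
\[
\max_{\Lambda_{n+1}}\ell\leq6\max_{\Lambda_n}\ell+O_t(1),
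\]
so $\ell=O_t(6^n)$ on $\Lambda_n$. It remains to fix $t$ so small that $c_2t<6^{-1/\beta}$, and to take the least $n$ with $(c_2t)^n\leq\eta$.
\end{proof}

\subsection{Contraction}
We now choose $\tau$ so that, to first order, it turns every perturbation of $\rho_0$ almost into a conjugation.

\begin{proof}[Proof of Proposition \ref{prop:contract}]
By \eqref{eq:cocycle}, the class of $D_w$ in $W/W_0$ depends only on $\rho_0(w)$. Applying Lemma \ref{lem:rigid}(ii) to the resulting map $\Gamma\to W/W_0$, we find $E\in W$ with
\[
(1-\rho_0(x))E-D_x\in W_0\qquad(x\in X).
\]
Fix $\beta'\in(\beta_0,\beta)$ and let $\eta>0$ be small. By Lemmas \ref{lem:inverse} and \ref{lem:approx}, there are words $w_x\in X^*$ of length at most $C_0\eta^{-\beta'}$ such that $\rho_0(w_x)=1$ and $D_{w_x}$ is within $\eta$ of the above vector. Put $\tau(x)=w_xx$. Then
\begin{equation}\label{eq:tau}
\tau^*\rho_0=\rho_0,\qquad\abs{D_{\tau(x)}-(1-\rho_0(x))E}\leq\eta\quad(x\in X).
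\end{equation}

Consider the smooth map
\[
\Delta(\rho',c)=\tau^*(e^c\rho')-\exp(Ec)\cdot\tau^*\rho',
\]
with values in $\operatorname{End}(\fg)^X$. We have $\Delta(\rho',0)=0$ for all $\rho'$. At $(\rho_0,0)$, the derivative of its $x$-coordinate with respect to $c$ is
\[
c\mapsto\ad\big(D_{\tau(x)}c-(1-\rho_0(x))Ec\big)\,\rho_0(x).
\]
By \eqref{eq:tau}, this has norm at most $C_1\eta$, where $C_1$ is independent of $\eta$. By continuity of the derivative, $\norm{\Delta(\rho',c)}\leq2C_1\eta\abs c$ on a neighbourhood of $(\rho_0,0)$, which may depend on $\eta$. Any $\rho$ close to $\rho'$ can be written as $e^c\rho'$ with $\abs c\leq C_2\dist(\rho,\rho')$, where $C_2$ is also independent of $\eta$.

Put $\lambda=2C_1C_2\eta$, and fix $\eta$ so small that $\lambda<1/2$ and $\abs\tau\leq\lambda^{-\beta}$. Taking $g=\exp(Ec)$, we obtain (ii) for $m=1$ whenever $\rho'$ is within a sufficiently small distance $r$ of $\rho_0$. Conjugating, we obtain it for all $\rho'\in\cO_r$.

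Applying this with $\rho'\in\cO$ gives $\dist(\tau^*\rho,\cO)\leq\lambda\dist(\rho,\cO)$ on $\cO_r$, which proves (i). In particular, $\cO_r$ is preserved by $\tau^*$ as well as by conjugation, so the case $m=1$ of (ii) can be iterated. The successive conjugating elements are $O(\lambda^j\delta)$-close to $1$, so (ii) holds for all $m$ after doubling $C$.
\end{proof}

\section{Reaching the basin of attraction}\label{sec:Basin}

Keep $\tau,\lambda,r$ as in Proposition \ref{prop:contract}. The set $\cO_r$ may be very small. We now show that a single morphism sends most pairs of gates into it.

\begin{proposition}\label{prop:capture}
Let $\mu$ be a Borel probability measure on $G^2$ for which almost every pair generates a dense subgroup of $G$. Let $\omega_0\in H^2$ generate a dense subgroup of $H$, and let $\e>0$. Then there is a morphism $\iota\colon X^*\to\{\zero,\one\}^*$ such that the open set
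\[
\Omega=\{\omega\in G^2:\iota^*\omega\in\cO_r\}
\]
contains $\omega_0$ and satisfies $\mu(\Omega)>1-\e$.
\end{proposition}

Along with $\iota$, we will construct approximate inverses of the two gates. To keep track of them, introduce the alphabet $Y=X\sqcup\{\zero,\one,\bar\zero,\bar\one\}$, with the evident involution $y\mapsto\bar y$, and the compact set
\[
K=\{\zeta\in G^Y:\ \zeta|_X\in\cO,\ \zeta(\zero\bar\zero)=\zeta(\one\bar\one)=1\}.
\]
Each $\zeta\in K$ satisfies $\zeta(\bar y)=\zeta(y)^{-1}$ for all $y\in Y$. By Lemma \ref{lem:rigid}(iii), $K$ is invariant under all continuous automorphisms of $G$.

\subsection{Separation}
The next lemma lets us move a point outside $K$ while hardly disturbing $K$.

\begin{lemma}\label{lem:separate}
Suppose that the coordinates of $\omega\in G^Y\setminus K$ generate a dense subgroup of $G$. Then for each $g\in G$ there are words $w_n\in Y^*$ such that $\omega(w_n)\to g$ and $\zeta(w_n)\to1$ uniformly for $\zeta\in K$.
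\end{lemma}
\begin{proof}
For a compact set $K'\subseteq K$, let $N(K')$ be the set of limits of $\omega(w_n)$ over sequences of words that tend to $1$ uniformly on $K'$. This is a closed subsemigroup of $G$, and hence a subgroup. For each $y\in Y$ it contains $\omega(y\bar y)$ and $\omega(y)N(K')\omega(\bar y)$, so it also contains $\omega(y)N(K')\omega(y)^{-1}$. By density, $N(K')$ is normal, and thus it is either trivial or equal to $G$.

If $\omega(y\bar y)\neq1$ for some $y$, then $N(K)=G$ and we are done. We may therefore assume that $\omega(\bar y)=\omega(y)^{-1}$ for all $y$. Inverses and commutators of words can now be formed inside $Y^*$, and they take the expected values at $\omega$ and on $K$.

By \eqref{eq:comm}, $N(K'\cup K'')$ contains all commutators of elements of $N(K')$ with elements of $N(K'')$. Hence $N(K')=N(K'')=G$ implies $N(K'\cup K'')=G$. By compactness, it suffices to show that each $\zeta_0\in K$ has a compact neighbourhood $K'$ in $K$ with $N(K')\neq\{1\}$.

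Let $Q\subseteq G\times G$ be the closure of $\{(\omega(w),\zeta_0(w)):w\in Y^*\}$. It is a subgroup that projects onto the first factor, so $\{g:(g,1)\in Q\}$ is a closed normal subgroup of $G$. Suppose that this subgroup is trivial. Then $Q=\{(f(h),h):h\in G'\}$, where $G'\subseteq G$ is a closed subgroup and $f\colon G'\to G$ is a continuous surjective homomorphism. Comparing dimensions gives $G'=G$, and by simplicity $f$ is an automorphism. But then $\omega=f\circ\zeta_0\in K$, a contradiction. Therefore
\begin{equation}\label{eq:goursat}
G\times\{1\}\subseteq Q.
\end{equation}

Fix a non-empty open set $S\subseteq G$ with $1\notin\overline S$. For $g\neq1$, the commutators $[aga^{-1},bgb^{-1}]$ with $a,b\in G$ form a conjugation-invariant set. This set is not $\{1\}$, since $G$ has no non-trivial abelian normal subgroup. Hence some finite product of such commutators lies in $S$, and the same conjugating elements work for all points close to $g$. By compactness, there is $k$ such that at most $k$ commutators suffice for every $g\in\overline S$.

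The conjugating elements can be approximated by values of $\omega$. Using \eqref{eq:comm}, we conclude that for each word $w$ with $\omega(w)\in S$ there is a word $w'$ with
\[
\omega(w')\in S,\qquad\norm{\zeta(w')-1}\leq2k\norm{\zeta(w)-1}^2\quad(\zeta\in K).
\]
By \eqref{eq:goursat}, there is $w_0$ with $\omega(w_0)\in S$ and $\norm{\zeta_0(w_0)-1}<1/(4k)$. The words $w_{n+1}=w_n'$ tend to $1$ uniformly on
\[
K'=\{\zeta\in K:\norm{\zeta(w_0)-1}\leq1/(4k)\},
\]
while $\omega(w_n)\in S$ for all $n$. Thus $N(K')$ meets $\overline S$, and so is non-trivial.
\end{proof}

\subsection{An extremal measure}
Lemma \ref{lem:separate} captures only a small neighbourhood of one new point at a time. A compactness argument makes this sufficient.

\begin{proof}[Proof of Proposition \ref{prop:capture}]
Fix a metric for the weak topology on probability measures on $G^Y$. Let $\cP$ be the set of probability measures $\nu$ with the following property: for every $\delta>0$ there is a morphism $\varphi\colon Y^*\to\{\zero,\one\}^*$, fixing the letters $\zero$ and $\one$, such that
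\begin{equation}\label{eq:attain}
\text{the image of $\mu$ under $\varphi^*$ is within $\delta$ of $\nu$,}\qquad
\dist(\varphi^*\omega_0,K)<\delta.
\end{equation}
The set $\cP$ is closed, and hence compact. Since the values of $\omega_0$ on words are dense in $H$, the second condition can be met for arbitrarily small $\delta$; taking a weak limit, we see that $\cP$ is non-empty. Every $\nu\in\cP$ has marginal $\mu$ on the coordinates $\zero,\one$.

The function $\nu\mapsto\nu(K)$ is upper semicontinuous, so it attains its maximum at some $\nu\in\cP$. We claim that $\nu(K)=1$. Suppose otherwise. Then the support of $\nu$ contains a point $\omega\notin K$ whose coordinates generate a dense subgroup of $G$. By Lemma \ref{lem:separate}, for each $x\in X$ there is $w_x\in Y^*$ with
\[
\norm{\zeta(w_x)-1}<r\quad(\zeta\in K),\qquad
\norm{\omega(w_x\,\zero\bar\zero\,\one\bar\one\,x)-\rho_0(x)}<r.
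\]
Define $\psi\colon X^*\to Y^*$ by $\psi(x)=w_x\,\zero\bar\zero\,\one\bar\one\,x$. The open set
\[
V=\{\zeta\in G^Y:\psi^*\zeta\in\cO_r\}
\]
contains $K$ and $\omega$. As $V\setminus K$ is a neighbourhood of $\omega$, we have $\nu(V)>\nu(K)$.

Fix $x_0\in X$. For $m\geq1$, the word $z_m=\psi\tau^m(x_0\bar x_0)$ contains both $\zero$ and $\one$. Define a substitution $\psi_m$ on $Y$ as follows. It fixes $\zero$ and $\one$, it equals $\psi\tau^m$ on $X$, and its remaining two values are chosen so that $\zero\psi_m(\bar\zero)$ and $\one\psi_m(\bar\one)$ are cyclic shifts of $z_m$.

If $\zeta\in V$ then $(\tau^*)^m\psi^*\zeta$ is within $\lambda^mr$ of $\cO$, by Proposition \ref{prop:contract}(i). In particular, $\norm{\zeta(z_m)-1}\leq2\lambda^mr$. Cyclic shifts of a word have conjugate values, so
\begin{equation}\label{eq:pull}
\dist(\psi_m^*\zeta,K)\leq2\lambda^mr\qquad(\zeta\in V).
\end{equation}
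Let $\nu_m$ be the image of $\nu$ under $\psi_m^*$, and let $\nu'$ be a weak limit point of $(\nu_m)$. By \eqref{eq:pull}, $\nu'(K)\geq\nu(V)>\nu(K)$.

On the other hand, $\nu'\in\cP$. To see this, fix $m$ and take $\varphi$ as in \eqref{eq:attain}. As $\delta\to0$, the image of $\mu$ under $(\varphi\psi_m)^*$ tends to $\nu_m$. For small $\delta$ we also have $\varphi^*\omega_0\in V$, so $(\varphi\psi_m)^*\omega_0$ is within $2\lambda^mr$ of $K$. Letting $m\to\infty$ along the chosen subsequence gives $\nu'\in\cP$. This contradicts the choice of $\nu$ and proves the claim.

The open set $\{\zeta\in G^Y:\zeta|_X\in\cO_r\}$ contains $K$, and so has full $\nu$-measure. If $\varphi$ satisfies \eqref{eq:attain} with $\delta$ small enough, then the preimage of this set under $\varphi^*$ contains $\omega_0$ and has $\mu$-measure greater than $1-\e$. We take $\iota$ to be the restriction of $\varphi$ to $X^*$.
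\end{proof}

\section{Drives of small dimension}\label{sec:Proof}

It remains to return to the binary alphabet. We do so with a step modelled on the Thue--Morse substitution, which also makes the length constant.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Box dimension is unchanged under the finite covering $\SU(d)\to G$. In view of \eqref{eq:order}, we may regard $\mu$ as a measure on $G^2$ satisfying the assumption of Proposition \ref{prop:capture}, and bound the dimension of the set of values of $\omega$ on prefixes of $\ba$.

\textit{Step 1: The substitution.} Choose $s\in\Gamma$ of order $5$ if $d=2$, and of infinite order if $d\geq3$. Choose $t\in\Gamma$ so that the rotations $s$ and $t^{-1}st$ have different axes. Then the pair $\omega_0=(s,t^{-1}st)$ generates a dense subgroup of $H$; in particular, its entries do not commute. Take $u,v\in X^*$ with $\rho_0(u)=t$ and $\rho_0(v)=t^{-1}s$, and define $\kappa\colon\{\zero,\one\}^*\to X^*$ by
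\[
\kappa(\zero)=uv,\qquad\kappa(\one)=vu.
\]
Thus $\kappa^*\rho_0=\omega_0$.

Apply Proposition \ref{prop:contract} with $\beta=\beta_0+\e/2$, and then take $\iota$ and $\Omega$ from Proposition \ref{prop:capture}. For an integer $m$, sufficiently large in terms of these choices, put
\[
\sigma=\iota\,\tau^m\kappa,\qquad\theta=\abs\iota\abs\kappa\lambda^m<1.
\]
The words $\sigma(\zero)$ and $\sigma(\one)$ are cyclic shifts of each other. Their common length $L$ is at most $\abs\iota\abs\kappa\lambda^{-\beta m}$, so for large $m$ we have
\begin{equation}\label{eq:ratio}
\frac{\log L}{\log(1/\theta)}\leq\beta_0+\e.
\end{equation}
Since $\sigma^*=\kappa^*(\tau^*)^m\iota^*$, Proposition \ref{prop:contract}(i) gives
\begin{equation}\label{eq:trap}
\dist(\sigma^*\omega,\ G\cdot\omega_0)\leq\abs\kappa\lambda^mr\qquad(\omega\in\Omega).
\end{equation}
The set $\Omega$ is open, invariant under conjugation, and contains the compact set $G\cdot\omega_0$. Hence $\sigma^*\Omega\subseteq\Omega$ for large $m$.

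\textit{Step 2: Primitivity and aperiodicity.} By \eqref{eq:trap}, for large $m$ the entries of $\sigma^*\omega_0$ do not commute, so $\sigma(\zero)\neq\sigma(\one)$. Being distinct cyclic shifts of each other, both words contain both letters. Thus $\sigma$ is primitive. For some letter $a$, the word $\sigma^2(a)$ begins with $a$, so $\sigma^2$ has a fixed point $\ba$. By primitivity, the set of factors of $\ba$ is preserved by $\sigma$ and contains $\mathtt{01}$ and $\mathtt{10}$.

The word $\sigma(\mathtt{01})$ is not alternating: otherwise its two halves would be equal (for even $L$) or would contain different numbers of $\zero$s (for odd $L$). Hence $\mathtt{00}$ or $\mathtt{11}$ occurs in $\ba$, and there is a non-empty word $w$ such that both $w\zero$ and $w\one$ occur. If $p$ is the longest common prefix of $\sigma(\zero)$ and $\sigma(\one)$, then the longer word $\sigma(w)p$ has the same property. An eventually periodic sequence has only finitely many such factors, so $\ba$ is aperiodic.

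\textit{Step 3: Convergence to a conjugate of $H$.} Let $\omega\in\Omega$, and for $n\geq1$ put
\[
\omega_n=(\sigma^*)^n\omega,\qquad\omega_n'=(\sigma^*)^n\omega_0\in\Omega\cap H^2.
\]
We construct $g_n\in G$ for which $\delta_n=\dist(\omega_n,g_n\cdot\omega_n')$ decays geometrically. By \eqref{eq:trap}, we can choose $g_1$ with $\delta_1\leq2\abs\kappa\lambda^mr$. For large $m$ this is less than $r/\abs\iota$.

Suppose that $\delta_n<r/\abs\iota$. Apply Proposition \ref{prop:contract}(ii) to $\rho=\iota^*\omega_n$ and $\rho'=\iota^*(g_n\cdot\omega_n')\in\cO_r$, and then apply $\kappa^*$. We obtain $h_n\in G$ such that $g_{n+1}=h_ng_n$ satisfies
\[
\norm{g_{n+1}-g_n}\leq C\abs\iota\delta_n,\qquad\delta_{n+1}\leq\theta\delta_n.
\]
It follows that $g_n$ converges to some $g\in G$, with $\norm{g_n-g}=O(\theta^n)$. Consequently,
\[
\dist\big(\omega_n,\ (gHg^{-1})^2\big)=O(\theta^n).
\]

We now apply Lemma \ref{lem:prefix} to the substitution $\sigma^2$ and the subgroup $gHg^{-1}$, with $L^2$ and $\theta^2$ in place of $L$ and $\theta$. By \eqref{eq:ratio}, the values of $\omega$ on prefixes of $\ba$ form a set of upper box dimension at most $\dim H+\beta_0+\e$. This equals $1+\e$ for $d=2$ and $3+\e$ for $d\geq3$, so $\sigma^2$ is the required substitution.
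\end{proof}

\begin{remark}
The substitution in Theorem \ref{thm:B} depends on $d$, $\e$ and $\mu$, and the compactness argument in Section \ref{sec:Basin} gives no bound on its length. We do not know whether a single primitive aperiodic substitution can fail to be completely Hilbert-space ergodic for Haar-almost all gates. Our results also leave open the behaviour of the Thue--Morse drive for $d\geq3$.
\end{remark}

\end{document}
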